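\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{{\mathbb Z_p}}
\newcommand{\Qp}{{\mathbb Q_p}}
\newcommand{\Qpc}{\mathbb Q_p^c}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\TT}{\mathbb T}
\newcommand{\VV}{\mathbb V}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\MM}{\mathfrak M}
\newcommand{\calX}{\mathcal X}
\newcommand{\OK}{\mathcal O_K}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\dd}{\mathrm d}
\newcommand{\Kur}{K_{\mathrm{nr}}}
\newcommand{\Nur}{N_{\mathrm{nr}}}
\newcommand{\chinr}{\chi^{\mathrm{nr}}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
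\newcommand{\Bcris}{B_{\mathrm{cris}}}
\newcommand{\DdR}{D_{\mathrm{dR}}}
\newcommand{\Dcris}{D_{\mathrm{cris}}}
\newcommand{\CEP}{C_{EP}^{na}(N/K,V)}
\newcommand{\lra}{\longrightarrow}

\newtheorem{thmintro}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remarkintro}{Remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{conjecture}[lemma]{Conjecture}

\title{A short proof of the theorem of Bley and Cobbe\\
on local $\epsilon$-constants of unramified twists of $\Zp(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be odd, let $K/\Qp$ be unramified and let $N/K$ be a weakly and wildly ramified abelian extension with cyclic ramification group. Bley and Cobbe proved the equivariant local $\epsilon$-constant conjecture $\CEP$ for unramified twists $V$ of $\Qp(1)$, provided that $[K:\Qp]$ is prime to the inertia degree of $N/K$. We give a short proof which does not need this proviso. Its main ingredient is an exact sequence of Coleman type, obtained from two terms of the logarithm series.
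\end{abstract}

\section{Introduction}

The equivariant Tamagawa number conjecture makes predictions both for a motive and for its Kummer dual. Whether these are compatible with the functional equation is essentially a local question. At a place above $p$ it asks for an integral relation between local $\epsilon$-constants and the Galois cohomology of the $p$-adic realization.

Let $N/K$ be a finite Galois extension of $p$-adic fields with group $G$, and let $T$ be a stable lattice in a potentially semistable representation $V$ of $G_K$. The expected relation, which goes back to Fontaine, Perrin-Riou and Kato, is denoted by $\CEP$. We use the formulation of Benois and Berger \cite[Conj.~2.19]{BenBer}, in the form given in \cite[Conj.~3.1.1]{BC17}.

For tame extensions the conjecture was proved by Breuning \cite{Breuning} when $V=\Qp(1)$, and by Izychev and Venjakob \cite{IV} for unramified twists of $\Qp(1)$. Benois and Berger \cite{BenBer} settled the case of crystalline $V$ with $K/\Qp$ unramified and $N\subseteq K(\mu_{p^\infty})$. Rank one representations of $G_\Qp$ were treated by Kato and Venjakob \cite{Ven}. Bley and Cobbe studied a family of wildly ramified extensions which are in general not abelian over $\Qp$, first for $\Qp(1)$ in \cite{BC16} and then for its unramified twists in \cite{BC17}. These extensions are weakly ramified, which means that the ramification group $G_2$ is trivial. Their method was extended to twists of higher dimension in \cite{BC20}. An approach through Iwasawa theory has been proposed by Nickel \cite{Nickel}.

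The purpose of this manuscript is to give a short proof of the following result.

\begin{thmintro}\label{main}
Let $p$ be an odd prime and $K/\Qp$ unramified of degree $m$. Suppose that $N/K$ is finite abelian, weakly and wildly ramified, and that its ramification group is cyclic. Then $\CEP$ holds for $V=\Qp(\chinr)(1)$, where $\chinr\colon G_K\lra\Z_p^\times$ is any continuous unramified character.
\end{thmintro}

\begin{remarkintro}
This contains \cite[Th.~1]{BC17}. There, as in \cite[Th.~1.3]{BC20}, it is assumed in addition that $m$ is prime to the inertia degree of $N/K$ and that the twist is defined over $\Qp$.
\end{remarkintro}

\begin{remarkintro}\label{order p}
Since $G$ is abelian and $G_1\ne G_2=1$, we have $G_0=G_1$, and this group is killed by $p$ (see \cite[Ch.~IV, \S2]{Serre}). So the inertia group $I=G_0=G_1$ has order $p$.
\end{remarkintro}

Let $K_0$ and $N_0$ be the completions of the maximal unramified extensions $\Kur$ and $\Nur$ of $K$ and $N$. We write $W$ for the valuation ring of $K_0$ and $\varphi$ for its absolute Frobenius, which acts on group rings through the coefficients. We identify $I$ with $\Gal(N_0/K_0)$ and put $e:=\frac1p\sum_{\sigma\in I}\sigma$. Let $F\in\Gal(\Nur/K)$ be a lift of the Frobenius of $K$. Its fixed field $M$ is totally ramified of degree $p$ over $K$, and $\Nur=M\Kur$. We fix a uniformizer $\pi$ of $M$ and write $\varpi\in K$ for its norm.

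The $p$-completion of $N_0^\times$ is $X:=\pi^{\Zp}\times U$, where $U$ is the group of principal units of $N_0$. We extend the logarithm on $U$ to a Galois equivariant $\Zp$-linear map $\log\colon X\lra N_0$ by requiring $\log\varpi=0$. Theorem \ref{main} will be deduced from the following description of $X$.

\begin{thmintro}\label{coleman}
There is a uniformizer $\theta$ of $M$ with $N_0=K_0[I]\theta$ which has the following property. Define $\ell,\Col\colon X\lra K_0[I]$ by
\[
\log y=\ell(y)\theta,\qquad \Col:=\bigl(1-(1-e)\varphi\bigr)\circ\ell .
\]
Then the sequence of $\Zp[I]$-modules
\begin{equation}\label{col seq}
0\lra\Zp[I]\xrightarrow{z\mapsto\pi^z}X\xrightarrow{\ \Col\ }W[I]\lra0
\end{equation}
is exact. Both $\ell$ and $\Col$ transform the action of $F$ into that of $\varphi^m$.
\end{thmintro}

\begin{remarkintro}
The proof in \cite{BC17} has three cases, according to whether $H^2(N,T)$ is zero, finite and non-zero, or infinite. Each needs an explicit presentation, with about $pm$ generators, of a quotient of $H^1(N,T)$, and builds on the computations of \cite{BC16}. It also uses the evaluation of norm resolvents by Pickett and Vinatier \cite{PV}, which depends on Dwork's exponential. Here (\ref{col seq}) replaces all three presentations, and the only fact needed about resolvents is the elementary congruence of Lemma \ref{resolvent}. No result of \cite{BC16}, \cite{BC17} or \cite{PV}, and no known case of the conjecture, enters the proof.
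\end{remarkintro}

\begin{remarkintro}
The idea of deriving a rank one case of the conjecture from an exact sequence of this kind is due to Kato, who used Coleman's sequence \cite{Coleman} for the cyclotomic tower; see \cite[Sec.~2]{Ven}. Our map $\Col$ is modelled on Coleman's map, but it involves no ramified tower and no Coleman power series.
\end{remarkintro}

Section \ref{sec det} fixes our conventions on determinants. In Section \ref{sec conj} we state the conjecture and describe the plan of the proof.

\medskip
{\bf Notations: } The hypotheses of Theorem \ref{main} and the notation above are in force throughout. We put $q:=p^m$ and $T:=\Zp(\chinr)(1)$, and we fix a generator $a$ of $I$. The maximal ideals of the valuation rings of $N_0$ and $\Cp$ are $\p$ and $\m$. The valuation $v$ of $\Cp$ is normalized by $v(\pi)=1$, so that $v(p)=p$. We identify the absolute Galois groups of $K_0$ and $N_0$ with those of $\Kur$ and $\Nur$. We write $\eta\in H^1(K,\Zp)$ for the unramified homomorphism with $\eta(F)=1$. Recall that $1-\varphi^n$ is surjective on $W$ for all $n\ge1$, and that the fixed field of $\varphi$ is $\Qp$.

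We fix a basis $\xi$ of $\Zp(1)$ and put $t:=\log[\xi]\in\Bcris$. The crystalline Frobenius is denoted by $\phi$, and the functors $\Dcris$ and $\DdR$ are taken over $K$. A star denotes the $\Qp$-linear dual, on which endomorphisms act by transposition.

\section{Determinants}\label{sec det}

We set
\[
\Lambda:=\Zp[G],\quad\Omega:=\Qp[G],\quad\tilde\Lambda:=W[G],\quad\tilde\Omega:=K_0[G].
\]
These rings are finite products of commutative local rings. Their universal determinant functors are therefore given by ordinary determinants (see \cite[Sec.~2.1]{BenBer}), and $K_0(\tilde\Lambda,\tilde\Omega)=\tilde\Omega^\times/\tilde\Lambda^\times$. The fields $E$ in the Wedderburn decomposition of $\Omega$ will be called \emph{components}. For a $\Lambda$-module $A$ we put $A_E:=E\otimes_\Lambda A$ and $A_\Omega:=\Omega\otimes_\Lambda A$.

Let $0\to A_1\to\dots\to A_n\to0$ be an exact sequence of finitely generated $\Omega$-modules, and let $B_i\subseteq A_i$ be the image of $A_{i-1}$. A choice of splittings $A_i\cong B_i\oplus B_{i+1}$ gives an isomorphism
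\begin{equation}\label{odd even}
\bigoplus_{i\text{ odd}}A_i\cong\bigoplus_iB_i\cong\bigoplus_{i\text{ even}}A_i .
\end{equation}
Another choice changes it by unipotent automorphisms of the two sides. So its determinant is independent of the choice, and it is the trivialization attached to the exact sequence.

\section{The local epsilon constant conjecture}\label{sec conj}

\subsection{The statement}

We write out the definitions of \cite[Sec.~2]{BenBer} and \cite[Sec.~3.1]{BC17} for our representation $V$. Define
\[
\kappa\colon G_K\lra\Lambda^\times,\quad\sigma\mapsto\chinr(\sigma)\,(\sigma|_N)^{-1},
\]
and put $\TT:=\Lambda(\kappa)(1)=\Lambda\xi$ and $\VV:=\TT_\Omega$. By Shapiro's lemma $R\Gamma(N,T)=R\Gamma(K,\TT)$. In the same way $\Ind_{N/\Qp}T=\Ind_{K/\Qp}\TT$, and the Fontaine modules of $V$ over $N$ are those of $\VV$ over $K$. We abbreviate
\[
H^i:=H^i(K,\VV),\qquad D:=\Dcris(\VV),\qquad D':=\Dcris(\VV^*(1))^* .
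\]
We have $H^0=0$, and the filtration of $\DdR(\VV)$ has its only jump at $-1$. Hence the $\Gamma$-factor in the conjecture is $1$, and the fundamental exact sequence \cite[(2.2)]{BenBer} becomes
\begin{equation}\label{six}
0\to D\xrightarrow{(1-\phi,\,1)}D\oplus\DdR(\VV)\lra H^1\lra D'\xrightarrow{1-\phi^*}D'\lra H^2\to0 .
\end{equation}
On $\DdR(\VV)$ the map to $H^1$ is the Bloch--Kato exponential $\exp$. The maps $H^1\to D'$ and $D'\to H^2$ are the transposes of the connecting map $\partial\colon\Dcris(\VV^*(1))\to H^1(K,\VV^*(1))$ and of the inclusion $H^0(K,\VV^*(1))\subseteq\Dcris(\VV^*(1))$. As in \cite{BC17}, the duality pairing of $h\in H^i$ with $h'\in H^{2-i}(K,\VV^*(1))$ is $\inv(h\cup h')$.

Let $[P^1\to P^2]$ be a complex of finitely generated free $\Lambda$-modules in degrees $1$ and $2$ which represents $R\Gamma(K,\TT)$; we construct one in Proposition \ref{small complex}. If $B\subseteq P^2_\Omega$ is the image of the differential, we choose splittings $P^i_\Omega\cong H^i\oplus B$ for $i=1,2$. Together with (\ref{odd even}) for the sequence (\ref{six}) they give an isomorphism
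\[
\tau\colon P^1_\Omega\oplus D\oplus D'\lra P^2_\Omega\oplus\DdR(\VV)\oplus D\oplus D' .
\]
We extend scalars to $\BdR$ and compose with the comparison isomorphism
\[
\comp\colon\BdR\otimes_\Qp\DdR(\VV)\lra\BdR\otimes_\Zp\Ind_{K/\Qp}\TT .
\]
The determinant of the composite is taken with respect to $\Lambda$-bases of $P^1$, $P^2$ and $\Ind_{K/\Qp}\TT$, and with the same basis of each $(D\oplus D')_E$ on both sides. It is well defined in $\BdR[G]^\times/\Lambda^\times$.

Let $\psi_\xi$ be the additive character of $\Qp$ with kernel $\Zp$ defined by $\xi$. Haar measures are normalized to give valuation rings the volume $1$. The element $\epsilon_D\in\Qpc[G]^\times$ is defined in terms of Deligne's local constants \cite{Deligne} by
\[
\chi(\epsilon_D)=\epsilon\bigl(D_{\mathrm{pst}}(\Ind_{K/\Qp}(V\otimes\chi^{-1})),\psi_\xi\bigr)
\]
for all irreducible characters $\chi$ of $G$. We put
\[
\delta:=t^m\,\epsilon_D\,\det(\comp\circ\tau).
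\]
The formulation of the conjecture rests on the fact that
\begin{equation}\label{rational}
\delta\in\tilde\Omega^\times,
\end{equation}
whose analogue holds for every potentially semistable representation by \cite[Lemme~2.15]{BenBer}.

\begin{conjecture}[$\CEP$]
The element $\delta$ belongs to $\tilde\Lambda^\times$.
\end{conjecture}

\subsection{The unramified twist}

The character $\kappa$ factors through $\Gal(\Nur/K)$ and satisfies $\kappa(\sigma)=\sigma^{-1}$ for $\sigma\in I$. Both the twist $\chinr$ and the unramified part of $N/K$ will enter our computations only through the unit
\[
g:=\kappa(F)\in\Lambda^\times .
\]
We define a $\varphi$-stable $\OK[G]$-module by
\[
L:=\{z\in\tilde\Lambda:\ g\varphi^m(z)=z\}.
\]

\begin{lemma}\label{L}
\begin{enumerate}
\item[(a)] We have $L=\OK[G]s$ for some $s\in\tilde\Lambda^\times$. In particular, $L$ is $\Lambda$-free of rank $m$. The map $1-g\varphi^m$ is surjective on $\tilde\Lambda$.
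\item[(b)] We have $\det_\Lambda(1-Y\varphi\mid L)=1-g^{-1}Y^m$ in $\Lambda[Y]$. The adjugate of the endomorphism $1-\varphi$ of $L$ is $1+\varphi+\dots+\varphi^{m-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every unramified representation $A$ of $G_K$ on a finitely generated $\Zp$-module, the natural map $W\otimes_{\OK}(W\otimes_\Zp A)^{G_K}\to W\otimes_\Zp A$ is bijective \cite[A.1.2]{Fontaine}. Letting the Frobenius act on $A=\Lambda$ by $g$ we get $W\otimes_{\OK}L\cong\tilde\Lambda$. By faithful flatness $L$ is an invertible module over the semilocal ring $\OK[G]$, hence free, and a generator $s$ is a unit of $\tilde\Lambda$. The formula $(1-g\varphi^m)(zs)=(z-\varphi^m(z))s$ gives the surjectivity.

The module $\OK\otimes_\Zp L$ is a direct sum of $m$ free $\OK[G]$-modules of rank one, indexed by the automorphisms of $K$ and permuted cyclically by $1\otimes\varphi$. As $\varphi^m=g^{-1}$ on $L$, the determinant is as stated. It equals $(1-Y\varphi)\sum_{i=0}^{m-1}Y^i\varphi^i$, and $1-Y\varphi$ is injective on $L[Y]$. So the sum is the adjugate of $1-Y\varphi$, and we may set $Y=1$.
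\end{proof}

A component $E$ is called \emph{ramified} if $e=0$ in $E$, and \emph{unramified} if $e=1$ in $E$. It is called \emph{exceptional} if $e=g=1$ in $E$. In that case $G$ acts on $E$ through $\chinr$, so that $E=\Qp$ and $\VV_E=\Qp(1)$.

\subsection{Organization of the proof}

In Section \ref{sec complex} we prove Theorem \ref{coleman} and use it to construct $P^1$ and $P^2$. Section \ref{sec cris} deals with $D$ and $D'$, and Section \ref{sec eps} with $\epsilon_D$. The determinants of $\comp$ and $\tau$ are computed in Section \ref{sec coh}. In Section \ref{sec proof} we multiply the results.

\section{\texorpdfstring{A representative for $R\Gamma(N,T)$}{A representative for RGamma(N,T)}}\label{sec complex}

\subsection{The logarithm on principal units}

Put $x:=a(\pi)/\pi-1$. This is a uniformizer of $M$, because $a\in G_1\setminus G_2$. For a unit $y$ of $N_0$ we have $a(y)/y\equiv1\pmod{\p^2}$, and therefore
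\begin{equation}\label{basic}
a(y)/y\equiv1+v(y)x\pmod{\p^2}\qquad\text{for all }y\in N_0^\times .
\end{equation}
Let $\MM=(p,a-1)$ be the maximal ideal of the local ring $W[I]$. The first two parts of the next lemma are well known; compare \cite{Koeck} and \cite[Sec.~3.2]{BC16}.

\begin{lemma}\label{additive}
Let $y\in N_0$ satisfy $y\equiv x\pmod{\p^2}$.
\begin{enumerate}
\item[(a)] We have $(a-1)^jy\equiv j!\,x^{j+1}\pmod{\p^{j+2}}$ for $0\le j\le p-1$.
\item[(b)] The $W[I]$-module $\p$ is free with basis $y$, and $\p^2=\MM y$.
\item[(c)] The element $c:=ex$ lies in $\OK^\times$, and $x^p/p\equiv-c\pmod{\p^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (\ref{basic}) by induction. The elements in (a) have valuations $1,\dots,p$, so they form a $W$-basis of $\p$. Thus $\p$ is free on $y$, and its maximal submodule $\p^2$ equals $\MM y$.

Since $pe\equiv(a-1)^{p-1}\pmod{p\Z[I]}$, part (a) and Wilson's theorem give $pc\equiv-x^p\pmod{\p^{p+1}}$. So $c\in K$ is a unit, and $z:=c+x^p/p$ lies in $\p$. Moreover
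\[
(a-1)z=\frac{x^p}{p}\bigl((a(x)/x)^p-1\bigr)\in\p^p\subseteq\p^3 .
\]
By (\ref{basic}) this rules out $v(z)=1$.
\end{proof}

For $n\ne1,p$ we have $n-v(n)\ge2$, since $p$ is odd. Hence only two terms of the logarithm series matter modulo $\p^2$, and Lemma \ref{additive} (c) gives
\begin{equation}\label{two terms}
\log(1+wx)\equiv wx+\frac{w^px^p}{p}\equiv wx-\varphi(w)c\pmod{\p^2}\qquad(w\in W).
\end{equation}
Because $2>v(p)/(p-1)$, the logarithm maps $1+\p^2$ onto $\p^2$. As $p-1$ does not divide the ramification index $p$ of $N_0$, this field contains no primitive $p$-th root of unity. So $\log$ is injective on $U$.

\begin{proof}[Proof of Theorem \ref{coleman}]
We define
\[
\theta:=c+\log(1+x)=c+\log(\pi^{a-1})\in M .
\]
By (\ref{two terms}) we have $\theta\equiv x\pmod{\p^2}$, so Lemma \ref{additive} applies to $y=\theta$. Thus $\ell$ and $\Col$ are defined and $\Zp[I]$-linear. The assertion about $F$ holds because $F$ fixes $\theta$. Since $\pi^{a-1}$ has norm $1$, we have $e\theta=c$. This and $\log\varpi=0$ give
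\begin{equation}\label{ell pi}
(a-1)\ell(\pi)=1-e,\qquad e\,\ell(\pi)=0 .
\end{equation}
So $\ell(\pi)$ is the inverse of $a-1$ in the field $(1-e)\Qp[I]$, and therefore $\Col(\pi)=0$. If $\pi^z=1$, then the valuation shows $ez=0$ and $\ell$ shows $(1-e)z=0$. Hence the first map in (\ref{col seq}) is injective.

Next we claim that
\begin{equation}\label{ell U}
\ell(U)=(1-e\varphi)\,W[I].
\end{equation}
We have $\ell(1+\p^2)=\MM$, and (\ref{two terms}) says that $\ell(1+wx)\equiv(1-e\varphi)w\pmod\MM$. Hence $\ell(U)=(1-e\varphi)W+\MM$. As $W[I]=W+\MM$, it remains to see that $(1-e\varphi)\MM=\MM$. Now $e\MM=pWe$ is contained in $\MM$, so that $\MM=pWe\oplus(1-e)\MM$. On the first summand $1-e\varphi$ is the surjection $1-\varphi$, and on the second it is the identity. This proves (\ref{ell U}).

If $y\in U$ and $\ell(y)=(1-e\varphi)z$ with $z\in W[I]$, then
\[
\Col(y)=\bigl(1-(1-e)\varphi\bigr)(1-e\varphi)z=(1-\varphi)z .
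\]
Therefore $\Col(X)=\Col(U)=W[I]$. If moreover $\Col(y)=0$, then $z\in\Zp[I]$. By (\ref{ell pi}) we get $\ell(y)=(1-e)z=\ell(\pi^{(a-1)z})$, and so $y=\pi^{(a-1)z}$. Since $X=\pi^\Zp\times U$, the kernel of $\Col$ is $\pi^{\Zp[I]}$.
\end{proof}

\subsection{The construction of the complex}

We put $\calX:=\Lambda\otimes_{\Zp[I]}X$, written additively, and $\Phi:=g\otimes F$. Since $\Lambda$ is free over $\Zp[I]$, the norm map
\begin{equation}\label{norm map}
\calX\lra(\Lambda(\kappa)\otimes_\Zp X)^I,\qquad\lambda\otimes y\mapsto\sum_{\sigma\in I}\lambda\sigma^{-1}\otimes\sigma(y),
\end{equation}
is an isomorphism. It carries $\Phi$ to the diagonal action of $F$. The same is true with $X/p^n$ in place of $X$.

The next lemma is a variant of \cite[Th.~2]{BC17}, which in turn is modelled on Serre's description of the fundamental class \cite[Ch.~XIII, \S5]{Serre}. We prove it by descent from $\Kur$ to $K$.

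\begin{lemma}\label{big complex}
The complex $[\calX\xrightarrow{1-\Phi}\calX]$ in degrees $1$ and $2$ is isomorphic to $R\Gamma(K,\TT)$ in the derived category of $\Lambda$-modules, in such a way that the following hold.
\begin{enumerate}
\item[(a)] The inclusion $H^1(K,\TT)=\ker(1-\Phi)\subseteq\calX$ followed by (\ref{norm map}) is the restriction to $H^1(N_0,\TT)$, which Kummer theory identifies with $\Lambda(\kappa)\otimes_\Zp X$.
\item[(b)] The class of $h\in\ker(1-\Phi)$ in $\coker(1-\Phi)=H^2(K,\TT)$ is $h\cup\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_n$ be the module of continuous maps $f\colon\Gal(\Kur/K)\to\TT/p^n$, with $G_K$ acting by $(\sigma f)(\gamma)=\sigma f(\sigma^{-1}\gamma)$. Put $(\nabla f)(\gamma):=f(\gamma)-f(F\gamma)$. The kernel of $\nabla$ is $\TT/p^n$. Also $\nabla$ is surjective, because the partial sums of a periodic sequence in a finite abelian group are periodic. Let $C$ be the inverse limit of the cochain complexes $C^\bullet(G_K,A_n)$; all transition maps are surjective. Then $\nabla$ is surjective on $C$, and its kernel is the continuous cochain complex of $\TT$. So $y\mapsto(y,0)$ is a quasi-isomorphism from the latter to the complex with terms $C^i\oplus C^{i-1}$ and differential
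\begin{equation}\label{cone}
(y,y')\mapsto(\dd y,\nabla y-\dd y').
\end{equation}

By Shapiro's lemma $H^i(K,A_n)=H^i(K_0,\TT/p^n)$, and $\nabla$ acts on this group as $1-F$. The field $N_0$ has cohomological dimension at most $1$ and contains no primitive $p$-th root of unity. Hence $H^i(N_0,\TT/p^n)$ vanishes for $i\ne1$. For $i=1$ it is the induced $I$-module $\Lambda(\kappa)\otimes X/p^n$. By the Hochschild--Serre spectral sequence and (\ref{norm map}), the group $H^i(K_0,\TT/p^n)$ is $\calX/p^n$ for $i=1$ and zero otherwise. In the limit we find that the only cohomology of $C$ is $H^1(C)=\calX$. Thus the truncation $C_{\le1}$ gives quasi-isomorphisms $C\leftarrow C_{\le1}\to\calX[-1]$, under which $\nabla$ corresponds to $1-\Phi$. This proves the first assertion and (a).

Let $z$ be a cocycle with values in $\TT$ which represents $h$. The class of $h$ in $\coker(1-\Phi)$ is represented by $(0,z)$. Define $y\in C^1$ by $y(\sigma)(\gamma):=\eta(\gamma)z(\sigma)$. Then $\dd y=-\eta\cup z$ and $\nabla y=-z$. By (\ref{cone}) the cocycle $(0,z)$ is cohomologous to $(-\eta\cup z,0)$, whose class is $h\cup\eta$.
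\end{proof}

The maps of Theorem \ref{coleman} extend to $\Lambda$-linear maps $\ell\colon\calX\to\tilde\Omega$ and $\Col\colon\calX\to\tilde\Lambda$, which transform $\Phi$ into $g\varphi^m$. We write $\pi$ also for $1\otimes\pi\in\calX$, and define
\[
P^1:=\Col^{-1}(L),\qquad P^2:=\Lambda\pi .
\]

\begin{prop}\label{small complex}
The $\Lambda$-modules $P^1$ and $P^2$ are free of ranks $m+1$ and $1$, and there is an exact sequence
\begin{equation}\label{P seq}
0\lra P^2\lra P^1\xrightarrow{\ \Col\ }L\lra0 .
\end{equation}
The inclusion of $[P^1\xrightarrow{1-\Phi}P^2]$ in the complex of Lemma \ref{big complex} is a quasi-isomorphism.
\end{prop}

\begin{proof}
Tensoring (\ref{col seq}) with $\Lambda$ gives an exact sequence $0\to\Lambda\to\calX\to\tilde\Lambda\to0$. This yields (\ref{P seq}) and shows that $(1-\Phi)P^1\subseteq P^2$. The quotient complex is $[\tilde\Lambda/L\xrightarrow{1-g\varphi^m}\tilde\Lambda]$. By Lemma \ref{L} (a) it is acyclic and $L$ is free of rank $m$.
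\end{proof}

\section{The crystalline terms}\label{sec cris}

The following is the usual computation of Euler factors; compare \cite[Sec.~5]{BC17}.

\begin{lemma}\label{cris}
Let $E$ be a component.
\begin{enumerate}
\item[(a)] If $E$ is ramified, then $D_E=D'_E=0$.
\item[(b)] If $E$ is unramified, then
\[
\det(1-\phi\mid D_E)=1-q^{-1}g^{-1}\ne0,\qquad\det(1-\phi^*\mid D'_E)=1-g .
\]
\item[(c)] If $E$ is exceptional, then $D'_E$ is the direct sum of the kernel $D'_0$ and the image $D'_1$ of $1-\phi^*$. The space $D'_0$ is a line, and $\det(1-\phi^*\mid D'_1)=m$. The composite of the maps $H^1_E\to D'_E$ and $D'_E\to H^2_E$ of (\ref{six}) is $h\mapsto-m\,h\cup\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Bcris^{G_{N_0}}=K_0$, we have $D=t^{-1}\tilde\Omega(\kappa)^{G_K}\xi=t^{-1}eL_\Omega\,\xi$, and $\phi$ corresponds to $p^{-1}\varphi$ on $eL_\Omega$. Likewise $\Dcris(\VV^*(1))\cong\tilde\Omega(\kappa^{-1})^{G_K}$ is the module $eL_\Omega$ formed with $g^{-1}$ in place of $g$, and here $\phi=\varphi$. So (a) and (b) follow from Lemma \ref{L}, whose proof applies to any unit $g$.

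In (c) we have $\Dcris(\VV_E^*(1))=K$, on which $\phi=\varphi$ has the separable characteristic polynomial $Y^m-1$. This gives the assertions on $D'_0$ and $D'_1$. By the definition of the two maps, their composite is $h\mapsto h\cup\partial(1)$. Choose $w\in W$ with $(1-\varphi)w=1$. Then $\partial(1)$ is the cocycle $\sigma\mapsto\sigma(w)-w$. It is unramified, and its value at $F$ is $\varphi^m(w)-w=-m$. Hence $\partial(1)=-m\eta$.
\end{proof}

\section{Epsilon constants}\label{sec eps}

The Gau\ss\ sums that occur have conductor $p^2$, and the classical method of Lamprecht evaluates them.

\begin{lemma}\label{eps}
We have
\[
\epsilon_D=Z\cdot\bigl(e+q^{-1}g^{-2}(1-e)\bigr),
\]
where $Z\in\Qpc[I]$ and $\chi(Z)$ is a $p$-power root of unity for every irreducible character $\chi$ of $I$.
\end{lemma}

\begin{proof}
Let $\chi$ be an irreducible character of $G$ and put $\psi:=\psi_\xi\circ\mathrm{Tr}_{K/\Qp}$. We view $\rho:=\chi\circ\kappa$ as a character of $K^\times$. As in \cite{Deligne}, uniformizers correspond to geometric Frobenius elements. Being a norm from $M$, the uniformizer $\varpi$ acts on $\Nur$ as $F^{-1}$, so that $\rho(\varpi)=\chi(g)^{-1}$. The restriction of $\rho$ to $\OK^\times$ has order dividing $p$ and depends only on $\chi|_I$.

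The Weil group acts on $D_{\mathrm{pst}}(V\otimes\chi^{-1})$ by $\rho\,|\cdot|_K$. Local constants are inductive in degree $0$. They equal $1$ on unramified representations, both for $\psi_\xi$ and for $\psi$, since $K/\Qp$ is unramified. Hence $\chi(\epsilon_D)=\epsilon(\rho\,|\cdot|_K,\psi)$, and this is $1$ if $\chi|_I=1$.

If $\chi|_I\ne1$, then $\rho$ has conductor $p^2\OK$ by Remark \ref{order p}. By \cite[(3.4.3.2)]{Deligne},
\[
\chi(\epsilon_D)=\int_{\varpi^{-2}\OK^\times}\frac{\psi(y)}{\rho(y)\,|y|_K}\,\dd y
=q^{-2}\chi(g)^{-2}\sum_{y\in(\OK/p^2)^\times}\rho(y)^{-1}\psi(y/\varpi^2).
\]
There is a unit $y_0$, unique modulo $p$, such that $\rho(1+\varpi z)=\psi(y_0z/\varpi)$ for all $z\in\OK$. Replacing $y$ by $y(1+\varpi z)$ multiplies a summand by $\psi((y-y_0)z/\varpi)$. So the summands in a residue class modulo $p$ add up to zero, except in the class of $y_0$, where all $q$ of them are equal. The sum is therefore $q\,\rho(y_0)^{-1}\psi(y_0/\varpi^2)$. This is $q$ times a $p$-power root of unity which depends only on $\chi|_I$.
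\end{proof}

\section{The computation of the cohomological term}\label{sec coh}

\subsection{The comparison isomorphism and the exponential}

We put $\Theta:=\sum_{\sigma\in I}\sigma(\theta)\sigma^{-1}\in M[I]$. Galois automorphisms act on such elements through the coefficients.

\begin{lemma}\label{resolvent}
For every irreducible character $\chi$ of $I$ we have $\chi(\Theta/p)\equiv c\pmod\m$. In particular, $\Theta$ is invertible.
\end{lemma}

\begin{proof}
With $\zeta:=\chi(a)^{-1}$ we have $\chi(\Theta)=\sum_{i=0}^{p-1}\zeta^ia^i(\theta)$. In $\Z[\zeta][I]$ there is the congruence
\[
\sum_{i=0}^{p-1}(\zeta a)^i\equiv(\zeta a-1)^{p-1}=\bigl(\zeta(a-1)+(\zeta-1)\bigr)^{p-1}\pmod p .
\]
We expand the right hand side. We have $v(\zeta-1)>1$, and $v((a-1)^j\theta)=j+1$ by Lemma \ref{additive} (a). So $(\zeta-1)^{p-1-j}(a-1)^j\theta$ lies in $p\m$ for $j<p-1$. Using Lemma \ref{additive} again we obtain
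\[
\chi(\Theta)\equiv(a-1)^{p-1}\theta\equiv-x^p\equiv pc\pmod{p\m}.\qedhere
\]
\end{proof}

The element $\Theta$ is fixed by $F$, and applying $\sigma\in I$ to its coefficients multiplies it by $\sigma=\kappa(\sigma)^{-1}$. Hence we have a map
\[
L_\Omega\lra\DdR(\VV),\qquad z\mapsto t^{-1}z\,\Theta\,\xi .
\]
It is injective by Lemma \ref{resolvent}, and both sides have dimension $m|G|$ over $\Qp$. From now on we use it to identify $\DdR(\VV)$ with $L_\Omega$. Let $\omega_1,\dots,\omega_m$ be representatives of $G_\Qp/G_K$.

\begin{lemma}\label{comp}
With respect to $\Lambda$-bases of $L$ and $\Ind_{K/\Qp}\TT$ we have
\[
t^m\det(\comp)\in q\prod_{i=1}^m\omega_i(\Theta/p)\cdot\tilde\Lambda^\times .
\]
\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_m$ be a $\Zp$-basis of $\OK$. In the bases $(\alpha_js)_j$ and $(\omega_i\otimes\xi)_i$ the matrix of $\comp$ is $\bigl(\omega_i(t^{-1}\alpha_js\Theta)\bigr)_{i,j}$. Its determinant is $\det(\omega_i(\alpha_j))\prod_i\omega_i(t^{-1}s\Theta)$. The first factor is a unit because $K/\Qp$ is unramified. Furthermore $\omega_i(t)\in\Z_p^\times t$ and $\omega_i(s)\in\tilde\Lambda^\times$.
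\end{proof}

\begin{lemma}\label{exp}
For all $z\in L_\Omega$ we have $\ell(\exp(z))=z$.
\end{lemma}

\begin{proof}
The exponential is the connecting map for the tensor product of $\VV$ with
\[
0\lra\Qp\lra\Bcris^{\phi=1}\lra\BdR/\BdR^+\lra0,
\]
so it commutes with restriction to $N_0$. Over $N_0$ we have $\VV=\Omega\otimes\Qp(1)$. For $u\in U$ the connecting map sends $t^{-1}\log(u)\xi$ to the Kummer class of $u$, as in \cite[Ex.~3.10.1]{BK}. Indeed, if $\tilde u$ is a compatible system of $p$-power roots of $u$, then $t^{-1}\log[\tilde u]\,\xi$ is a lift whose coboundary is the Kummer cocycle. As $\log U$ spans $N_0$ over $\Qp$, the map $1\otimes\log\colon\Omega\otimes_\Zp X\to N_0[G]$ sends the restriction of $\exp(z)$ to $z\Theta$.

On the other hand, the composite of (\ref{norm map}) with $1\otimes\log$ is $y\mapsto\ell(y)\Theta$, by the definitions of $\ell$ and $\Theta$. Lemma \ref{big complex} (a) now gives $\ell(\exp(z))\Theta=z\Theta$.
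\end{proof}

\subsection{\texorpdfstring{The determinant of $\tau$}{The determinant of tau}}

Choose a $\Lambda$-linear retraction $r\colon P^1\to P^2$ of the inclusion in (\ref{P seq}). Then
\[
\beta:=(r,\Col)\colon P^1\lra P^2\oplus L
\]
is an isomorphism of $\Lambda$-modules. After extending scalars to $\Omega$ and adding the identity of $D\oplus D'$, it has the same source and target as $\tau$.

\begin{prop}\label{tau}
We have $\det(\tau\beta^{-1})=(1-q^{-1}g^{-1})e-g(1-e)$.
\end{prop}

\begin{proof}
We work in one component $E$ and omit the subscript $E$ from all modules. We are free to replace $r$ by any $E$-linear retraction, since this changes $\beta$ by a unipotent automorphism.

\medskip\noindent
{\bf Case 1:} $E$ is ramified.

Here $D=D'=0$, so $H^2=0$ and $\exp\colon L\to H^1$ is bijective. The kernel of $\log$ on $\Qp\otimes X$ is spanned by $\varpi$ and is thus killed by $1-e$. So we may use $\ell$ to regard $P^1$ as a subspace of $\tilde\Omega_E$. Then $\Col=1-\varphi$ and $\Phi=g\varphi^m$, and by Lemma \ref{exp} the map $\exp$ is the inclusion of $L$.

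Choose $y\in P^1$ with $(1-\Phi)y=\pi$. Then $\tau^{-1}\colon E\pi\oplus L\to P^1$ sends $\pi$ to $y$ and is the inclusion on $L$. We view $r$ as a linear form with $r(\pi)=1$. Expanding along the first row and column, and using Lemma \ref{L} (b), we get
\[
\begin{split}
\det(\beta\tau^{-1})
&=\det\begin{pmatrix}r(y)&r|_L\\(1-\varphi)y&(1-\varphi)|_L\end{pmatrix}\\
&=r(y)\det(1-\varphi\mid L)-r\bigl(\adj(1-\varphi\mid L)\,(1-\varphi)y\bigr)\\
&=r\bigl((1-g^{-1})y-(1-\varphi^m)y\bigr)\\
&=-g^{-1}\,r\bigl((1-\Phi)y\bigr)=-g^{-1}.
\end{split}
\]

\noindent
{\bf Case 2:} $E$ is unramified.

Here $\Col=\ell$, so $\exp$ splits (\ref{P seq}) by Lemma \ref{exp}. We take for $r$ the projection along $\exp(L)$ and identify $P^1$ with $P^2\oplus L$ by means of $\beta$. The differential $1-\Phi$ is $1-g$ on $P^2$ and zero on $L$. Since $1-\phi$ is bijective on $D$, we may split (\ref{six}) by taking $L$ as a complement to the image of $D$ in $D\oplus L$. Then $\tau$ is the direct sum of an automorphism $\tau'$ of $P^2\oplus D'$ and the automorphism
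\[
(y,z)\mapsto\bigl((1-\phi)y,\,y+z\bigr)
\]
of $D\oplus L$. By Lemma \ref{cris} (b) the latter has determinant $1-q^{-1}g^{-1}$. It remains to show that $\det\tau'=1$.

If $g\ne1$ in $E$, then $\tau'=(1-g)\oplus(1-\phi^*)^{-1}$, and the claim follows from Lemma \ref{cris} (b).

If $E$ is exceptional, the differential vanishes, so that $H^1=P^2\oplus L$ and $H^2=P^2$. Then $\tau'$ is $(1-\phi^*)^{-1}$ on $D'_1$. It interchanges the lines $P^2$ and $D'_0$ through the maps $i\colon P^2\to D'_0$ and $j\colon D'_0\to P^2$ given by (\ref{six}). By Lemma \ref{cris} (c) and Lemma \ref{big complex} (b) we have $ji(h)=-m\,h\cup\eta=-mh$ for $h\in P^2$. Hence $\det\tau'=m^{-1}\cdot(-ji)=1$.
\end{proof}

\begin{remark}
As a check on signs we compare with the explicit formula of Bley and Cobbe. The last step shows that, in the exceptional component, the two terms $D'$ of (\ref{six}) have the effect of identifying $H^1/\exp(L)$ with $H^2$ by $h\mapsto h\cup\eta$. On the Frobenius of $N$ the value of $\eta$ is the inertia degree $d$ of $N/K$. With the normalization of \cite[Lemma~5.3.1]{BC17}, this identification is therefore $d$ times the valuation of $N$. The factor $d$ and the Euler factors of Lemma \ref{cris} (b) make up exactly the term $U_{\mathrm{cris}}$ of \cite[Prop.~5.3.4]{BC17}.
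\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec proof}

Since $\beta$ is an isomorphism of $\Lambda$-modules, we may take
\[
\delta=t^m\det(\comp)\cdot\epsilon_D\cdot\det(\tau\beta^{-1}),
\]
with $\det(\comp)$ as in Lemma \ref{comp}. By Lemma \ref{eps} and Proposition \ref{tau},
\[
q\,\epsilon_D\det(\tau\beta^{-1})=Z\cdot\bigl((q-g^{-1})e-g^{-1}(1-e)\bigr)=-g^{-1}(1-qge)\,Z .
\]
The element $qge$ lies in $\Lambda$ and its square lies in $p\Lambda$, so $1-qge\in\Lambda^\times$. By Lemma \ref{comp} we conclude that $\delta\in R\,\tilde\Lambda^\times$, where
\[
R:=Z\prod_{i=1}^m\omega_i(\Theta/p)\in\Qpc[I].
\]
By (\ref{rational}) the coefficients of $R$ lie in $K_0$. Every $p$-power root of unity is congruent to $1$ modulo $\m$. So Lemma \ref{resolvent}, applied to the characters $\omega_i^{-1}\circ\chi$, gives
\begin{equation}\label{final}
\chi(R)\equiv\prod_{i=1}^m\omega_i(c)\not\equiv0\pmod\m
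\end{equation}
for every irreducible character $\chi$ of $I$. The right hand side does not depend on $\chi$.

Let $\chi_0$ be the trivial character of $I$ and $\chi_1$ a non-trivial one. They identify $K_0[I]$ with $K_0\times K_0(\zeta_p)$. The valuation ring of $K_0(\zeta_p)$ is $W[\zeta_p]$, so there is $R'\in W[I]$ with $\chi_1(R')=\chi_1(R)$. Then $R-R'=we$ for some $w\in K_0$, and (\ref{final}) shows that
\[
w=\chi_0(R)-\chi_0(R')\equiv\chi_1(R)-\chi_1(R')=0\pmod\m .
\]
Thus $w\in pW$, and so $R\in W[I]$. By (\ref{final}) the element $R$ does not lie in the maximal ideal $\MM$ of this local ring. Hence $R$ is a unit and $\delta\in\tilde\Lambda^\times$. \qed

\end{document}
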